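\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short recurrence with the optimal convergence factor\\ for preconditioned block eigensolvers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Preconditioned steepest descent for the symmetric eigenvalue problem has the sharp convergence factor $(1-\xi)/(1+\xi)$, where $\xi$ is a relative spectral gap divided by the condition number of the preconditioned matrix. An optimal preconditioned block eigensolver has long been expected to reach the conjugate gradient factor $(1-\sqrt\xi)/(1+\sqrt\xi)$ with a short recurrence. This paper constructs such an eigensolver for every block size $s$. It needs no parameters and no spectral information, stores $O(s)$ vectors, and applies the preconditioner once per Ritz vector and step. Its non-asymptotic estimates hold as soon as the initial Ritz values lie below the $(s+1)$st eigenvalue, and they do not depend on the distances between the wanted eigenvalues. In a refined version each Ritz value converges with its own conjugate gradient factor. A matching lower bound shows that no iteration in the generalized Krylov subspace has smaller factors.
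\end{abstract}

\section{Introduction}

We consider the computation of the $s<n$ smallest eigenvalues of
\begin{equation}\label{e.evp}
Au_i=\lambda_iBu_i,\qquad 0<\lambda_1\le\lambda_2\le\dots\le\lambda_n,
\end{equation}
where $A,B\in\RR^{n\times n}$ are symmetric positive definite. For discretized elliptic operators a factorization of $A$ is often too expensive, whereas a symmetric positive definite preconditioner $T$ with
\begin{equation}\label{e.prec}
\gamma_1(z,T^{-1}z)\le(z,Az)\le\gamma_2(z,T^{-1}z),\qquad z\in\RR^n,
\end{equation}
and $\gamma_1>0$ can be applied cheaply. The speed of a preconditioned eigensolver with block size $s$ is governed by the numbers
\begin{equation}\label{e.xi}
\xi_j=\frac{\gamma_1}{\gamma_2}\Big(1-\frac{\lambda_j}{\lambda_{s+1}}\Big),\qquad
\hat\xi_j=\frac{\xi_j}{1-\lambda_j/\lambda_n},\qquad j=1,\dots,s.
\end{equation}
On fine meshes $\lambda_n$ is large and the two are practically equal.

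Let $\rho(x)=(x,Ax)/(x,Bx)$. Preconditioned steepest descent (PSD) replaces $x$ by a minimizer $x'$ of $\rho$ in $\spn\{x,T(Ax-\rho(x)Bx)\}$. Neymeyr \cite{Ney12} found its sharp estimate. For the lowest spectral interval, and in the notation (\ref{e.xi}), it takes the following form.

\begin{theorem}[\cite{Ney12}]\label{t.psd}
Let $s=1$ and $\rho(x)<\lambda_2$. Then
\[
\frac{\rho(x')-\lambda_1}{\lambda_2-\rho(x')}\le
\Big(\frac{1-\hat\xi_1}{1+\hat\xi_1}\Big)^2\frac{\rho(x)-\lambda_1}{\lambda_2-\rho(x)}.
\]
\end{theorem}

For linear systems, conjugate gradients improve the factor $(1-\xi)/(1+\xi)$ of steepest descent to
\[
q(\xi)=\frac{1-\sqrt\xi}{1+\sqrt\xi},
\]
with fixed storage and without any knowledge of $\xi$. Knyazev's search for an optimal preconditioned eigensolver \cite{Kny01} asks for the same gain in (\ref{e.evp}). Numerical evidence suggests the factor $q(\xi_j)$ for his locally optimal block method LOBPCG; see \cite[(5.5)]{Kny01} and \cite{KN03}. Sharp estimates beyond steepest descent are also the problem left open at the end of \cite{Ney12}. We prove that these factors are attained by a short block recurrence, different from LOBPCG, and that they cannot be improved.

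\subsection{The averaged Ritz iteration}

Choose a subspace $\V_0$ of dimension at least $s$ and put $S_{-1}=0$. Step $k=0,1,\dots$ has four parts.

\begin{enumerate}
\item Compute the $s$ smallest Ritz values $\rho_1^{(k)}\le\dots\le\rho_s^{(k)}$ of $(A,B)$ in $\V_k$, and Ritz vectors $X_k\in\RR^{n\times s}$ with $X_k^\top AX_k=I$ and $X_k^\top BX_k=\Theta_k=\diag(1/\rho_j^{(k)})$. Put
\[
R_k=BX_k-AX_k\Theta_k,\qquad r_k=\big(\tr\Theta_k^{-1}R_k^\top TR_k\big)^{1/2},
\]
and stop if $r_k=0$.
\item Put $S_k=S_{k-1}+1/r_k$ and $t_k=S_{k-1}/S_k$.
\item For each of the two signs put $C_k^\pm=X_k^\top AY_{k-1}^\pm$ and
\begin{equation}\label{e.rec}
\begin{aligned}
Y_k^\pm&=\pm t_kY_{k-1}^\pm+(1\mp t_k)\,X_kC_k^\pm,\\
W_k^\pm&=\pm t_kW_{k-1}^\pm+(1\mp t_k)\,X_k\Theta_kC_k^\pm,\\
D_k^\pm&=\pm t_kD_{k-1}^\pm+(1\mp t_k)\,TR_kC_k^\pm.
\end{aligned}
\end{equation}
The initial values are $Y_{-1}^\pm=X_0$, $W_{-1}^\pm=X_0\Theta_0$ and $D_{-1}^\pm=TR_0$.
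\item Let $\V_{k+1}$ be the column space of $[X_k,TR_k,Y_k^+,W_k^+,D_k^+,Y_k^-,W_k^-,D_k^-]$, or any larger subspace.
\end{enumerate}

All eight blocks lie in $\V_k+\spn TR_k$. A step therefore costs $s$ products with each of $A$, $B$ and $T$, as a step of block PSD does, and $O(ns^2)$ further operations. The scaling of $T$ has no influence on the subspaces.

We measure the error by
\[
F_k=\sum_{j=1}^s\Big(\frac1{\lambda_j}-\frac1{\rho_j^{(k)}}\Big).
\]
If $\rho_s^{(k)}<\lambda_{s+1}$, then $0\le\rho_j^{(k)}-\lambda_j\le\lambda_j\lambda_{s+1}F_k$. If the iteration stops in that situation, then $F_k=0$.

\begin{theorem}\label{t.main}
Assume (\ref{e.prec}) and $\rho_s^{(0)}<\lambda_{s+1}$. Put
\[
\xi_0=\frac{\gamma_1}{\gamma_2}\Big(1-\frac{\rho_s^{(0)}}{\lambda_{s+1}}\Big),\qquad
\Delta=\frac{F_0}{1/\rho_s^{(0)}-1/\lambda_{s+1}}.
\]
Then the averaged Ritz iteration satisfies for all $k\ge0$
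\begin{equation}\label{e.main1}
F_k\le\frac{8(k+1)}{\xi_0}\,q_0^{2k}F_0,\qquad
q_0=\min\big\{1-\sqrt{\xi_0},\ q(e^{-2\Delta}\xi_0)\big\},
\end{equation}
and
\begin{equation}\label{e.main2}
F_k\le c_1(k+1)\,q(\xi_s)^{2k}F_0,
\end{equation}
where $c_1$ depends only on $\xi_s$ and an upper bound for $\Delta$. If the three blocks with the minus sign are omitted, then (\ref{e.main1}) still holds with $q_0=1-\sqrt{\xi_0}$.
\end{theorem}

Thus $O(\xi_0^{-1/2}\log(2/(\xi_0\epsilon)))$ steps reduce the error by a factor $\epsilon<1$. Some hypothesis on $\V_0$ is unavoidable, since every $s$-dimensional invariant subspace is a fixed point. The one used here is the block form of the hypothesis of Theorem~\ref{t.psd}.

\subsection{Individual Ritz values and optimality}

Theorem~\ref{t.main} gives all Ritz values the factor of the slowest one. The \emph{refined iteration} adds four blocks in order to separate them. At each step $K=1,2,4,8,\dots$ it splits $\{1,\dots,s\}$ into groups of consecutive indices, where $j$ and $j+1$ belong to the same group if and only if
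\[
\rho_{j+1}^{(K)}\le(1+1/K)\,\rho_j^{(K)}.
\]
During the steps $K\le k<2K$ each group runs its own copy of the recurrences for $S$, $t$, $Y^\pm$ and $D^\pm$. This copy uses only the group's columns of $X_k$ and $R_k$, the corresponding part of $\Theta_k$, and the residual norm formed from them. It is initialized at step $K$ in the same way as the main recurrence at step $0$. The new blocks $Y^\pm_k$ and $D^\pm_k$ are added to $\V_{k+1}$. A group whose residual vanishes is dropped until step $2K$. The trial space is now spanned by $12s$ vectors, and no further products with $A$, $B$ or $T$ occur.

\begin{theorem}\label{t.ind}
Under the assumptions of Theorem~\ref{t.main}, the refined iteration satisfies for every $\eta>0$
\[
\rho_j^{(k)}-\lambda_j\le c_2\,\big(q(\hat\xi_j)+\eta\big)^{2k},\qquad j=1,\dots,s,\quad k\ge0.
\]
The constant $c_2$ depends only on $\eta,s,\gamma_1,\gamma_2,\lambda_1,\lambda_s,\lambda_{s+1}$ and an upper bound for $\Delta$.
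\end{theorem}

In particular, $c_2$ is independent of $n$ and stays bounded when wanted eigenvalues approach each other. So the estimate is cluster robust.

To express optimality we use the generalized Krylov subspaces of \cite{Kny01},
\[
\K_0=\V_0,\qquad \K_{k+1}=\K_k+TA\K_k+TB\K_k.
\]
The $k$th trial spaces of PSD, of LOBPCG, of the block Davidson method with preconditioner $T$, and of our two iterations (without optional enlargements) all lie in $\K_k$.

\begin{theorem}\label{t.low}
Let numbers $0<\gamma_1\le\gamma_2$, $0<\lambda_1\le\dots\le\lambda_s<\lambda_{s+1}<\lambda_{\max}$ and $\delta>0$ be given. There is a $c_3>0$ with the following property. For every $k$ there are $A,B,T$ satisfying (\ref{e.prec}), with the smallest eigenvalues $\lambda_1,\dots,\lambda_{s+1}$ and with $\lambda_n=\lambda_{\max}$, and an $s$-dimensional $\V_0$ with $\rho_s^{(0)}<\lambda_{s+1}$ and $\Delta\le\delta$, such that the Ritz values of every $s$-dimensional subspace of $\K_k$ obey
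\[
\rho_j-\lambda_j\ge c_3\,q(\hat\xi_j)^{2k},\qquad j=1,\dots,s.
\]
\end{theorem}

Hence $q(\hat\xi_j)$ is the exact worst-case factor for the $j$th eigenvalue. Letting $\lambda_{\max}\to\infty$ shows that $q(\xi_s)$ in (\ref{e.main2}) is the smallest factor that does not depend on $\lambda_n$.

Earlier estimates for block iterations are mostly of steepest descent type. Theorem~\ref{t.psd} is extended to blocks in \cite{NZ14}, and cluster robust bounds for gradient iterations are derived in \cite{BPK96,Ovt06,ZN23}. For LOBPCG, Ovtchinnikov \cite{Ovt08} and Shen and Liang \cite{SL25} prove asymptotic factors that improve on PSD but do not contain the square root. Chebyshev-type bounds are known for two-stage methods that freeze the Rayleigh quotient during an inner polynomial iteration \cite{Kny87,GY02}; there the inner degree has to be large enough relative to $\xi^{-1/2}$. Davidson methods with limited memory are analyzed in \cite{Sta07}.

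The closest results are the Nesterov-type eigensolvers of Shao and Chen \cite{SC23} and of Shao, Chen and Bai \cite{SCB24}. They are provably accelerated, but treat one vector and use convexity constants as parameters. The convexity theorem in \cite{SCB24} needs $(\rho-\lambda_1)/(\lambda_2-\lambda_1)$ to be of the order of $(\gamma_1/\gamma_2)(1-\lambda_1/\lambda_2)^{1/2}$. Alimisis, Vary and Vandereycken \cite{AVV24} accelerate a block iteration without a preconditioner. They need the gap as an input, and an initial angle that tends to zero with the gap.

Three known ideas enter our construction. Keeping a weighted sum of old gradients in the search space goes back to Nemirovski \cite{Nem82}; for subspace methods without a strong convexity parameter see also \cite{KDG26}. The potential in Section~\ref{s.res} is a trace form of Lehmann's eigenvalue bounds \cite{Leh63}. The example for Theorem~\ref{t.low} adapts the tridiagonal worst case of convex optimization \cite{Nes04}. The alternating average, which produces the exact factor, appears to be new.

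\subsection{Overview}

The averages $Y_k^+$ and $Y_k^-$ have almost the same error. Their accumulated residuals, however, differ by a factor of about $(1+t_k)/(1-t_k)$. Since residual and error bound each other, this factor cannot exceed $\xi_s^{-1/2}$ on average, which means $t_k\le q(\xi_s)$ on average. Section~\ref{s.geo} derives exact identities for the averages. Section~\ref{s.res} contains the two residual estimates, and Section~\ref{s.main} combines them to prove Theorem~\ref{t.main}. Theorems~\ref{t.ind} and~\ref{t.low} are proved in Sections~\ref{s.ind} and~\ref{s.low}.

\section{The geometry of the averaged Ritz iteration}\label{s.geo}

As in \cite{Ney12} we pass to reciprocal eigenvalues and to the $A$-geometry. If $A=LL^\top$, replace vectors $x$ by $L^\top x$, the matrix $B$ by $L^{-1}BL^{-\top}$ and $T$ by $L^\top TL$. The iteration keeps its form, and we may assume
\[
A=I,\qquad \gamma_1I\preceq T\preceq\gamma_2I.
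\]
Here $\preceq$ is the Loewner order. The eigenvalues of $B$ are $\mu_j=1/\lambda_j$, and $\theta_j^{(k)}=1/\rho_j^{(k)}$ are the largest Ritz values. Let $U$ contain orthonormal eigenvectors for $\mu_1,\dots,\mu_s$, and put
\[
\tau=\mu_{s+1},\qquad J=B-\tau I,\qquad G=U^\top JU\succ0.
\]
Matrix norms are Frobenius norms. The residual $R_k$ is orthogonal to $\V_k$. Each $\theta_j^{(k)}$ is nondecreasing in $k$, because $\V_{k+1}$ contains $X_k$. We only consider steps with $r_k>0$.

\begin{lemma}\label{l.desc}
It holds that $r_k^2\le\gamma_2(F_k-F_{k+1})$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projector onto $\V_{k+1}$. The matrices $PBP$ and $B^{1/2}PB^{1/2}$ have the same eigenvalues, and $B^{1/2}X_k\Theta_k^{-1/2}$ has orthonormal columns. Ky Fan's maximum principle gives
\[
\tr\Theta_{k+1}\ge\|PBX_k\Theta_k^{-1/2}\|^2=\tr\Theta_k+\|PR_k\Theta_k^{-1/2}\|^2.
\]
A nonzero column $z$ of $R_k$ has $Tz\in\V_{k+1}$. Thus $\|Pz\|^2\ge(z,Tz)^2/\|Tz\|^2\ge(z,Tz)/\gamma_2$.
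\end{proof}

\subsection{The moments of an average}

Fix a sign and a step $k$, and put $t=\pm t_k$. We write $X,\Theta,R,C$ for the quantities of step $k$. The letters $Y,W,D$, and all quantities derived from them, have the index $k-1$ when unprimed and the index $k$ when primed. Define
\[
Z=BY-W,\qquad M_0=Y^\top Y,\qquad M_1=Y^\top BY,\qquad M_2=Y^\top B^2Y-Z^\top Z.
\]
By (\ref{e.rec}), $Z'=tZ+(1-t)RC$, so that $D=TZ$ by induction. With $Y_\perp=Y-XC$ we have
\begin{equation}\label{e.split}
Y=XC+Y_\perp,\qquad Y'=XC+tY_\perp.
\end{equation}
The columns of $Y_\perp$ are combinations of the remaining Ritz vectors of $\V_k$, whose Ritz values are at most $\tau$ by interlacing. Hence
\begin{equation}\label{e.perp}
X^\top Y_\perp=X^\top BY_\perp=0,\qquad Y_\perp^\top JY_\perp\preceq0.
\end{equation}

\begin{lemma}\label{l.mom}
For both signs,
\begin{align}
M_p'&=t^2M_p+(1-t^2)\,C^\top\Theta^pC,\qquad p=0,1,2,\label{e.mom}\\
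Z'^\top TZ'&=t^2Z^\top TZ+(1-t)^2\,C^\top R^\top TRC.\label{e.zz}
\end{align}
\end{lemma}

\begin{proof}
For $p=0,1$ use (\ref{e.split}) and (\ref{e.perp}). For $p=2$ insert $BY'=tBY+(1-t)BXC$ and $Z'=tZ+(1-t)RC$ into $M_2'$. Since $W^\top R=0$, the mixed term and the new quadratic term are determined by
\[
Y^\top B^2X-Z^\top R=Y^\top BX\Theta+W^\top R=C^\top\Theta^2,\qquad
X^\top B^2X-R^\top R=\Theta^2.
\]
Now use $2t(1-t)+(1-t)^2=1-t^2$. In (\ref{e.zz}) the mixed term vanishes, because $Z^\top TR=D^\top R=0$ for $k\ge1$ and $t=0$ for $k=0$.
\end{proof}

\subsection{The error of an average}

Put $H=\Theta-\tau I$, $N=Y^\top JY$ and $\hat N=C^\top HC$. From (\ref{e.split}) and (\ref{e.perp}) we read off
\begin{equation}\label{e.mono}
M_0'\preceq M_0,\qquad C^\top\Theta C\preceq M_1'\preceq M_1,\qquad N\preceq N'\preceq\hat N.
\end{equation}
Initially $N=\Theta_0-\tau I\succ0$. Therefore $N$ remains positive definite, $Y$ has full rank, and $C$ is invertible at every step.

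Let $\theta_1(Y)\ge\dots\ge\theta_s(Y)$ be the Ritz values of $B$ in the column space of $Y$. Define
\[
F(Y)=\sum_{j=1}^s(\mu_j-\theta_j(Y)),\qquad
g(Y)=1-\frac\tau{\theta_s(Y)},\qquad
\chi(Y)=\prod_{j=1}^s\frac{\mu_j-\tau}{\theta_j(Y)-\tau}=\frac{\det G\,\det M_0}{\det N}.
\]
By (\ref{e.mono}), $\theta_s(Y_k)$ and $g(Y_k)$ are nondecreasing in $k$, while $\chi(Y_k)$ is nonincreasing. We write $\chi_k^\pm=\chi(Y_k^\pm)$ and note that $Y_0^\pm=X_0$. Every factor of $\chi$ is at least one, and $1+x\le e^x$. So for $Y=Y_k^\pm$
\begin{equation}\label{e.chi}
1\le\frac{1-\tau/\mu_s}{g(Y)}\le\chi(Y)\le\min\big\{e^\Delta,\ e^{\Delta F(Y)/F_0}\big\}.
\end{equation}
In particular $\xi_0\ge e^{-\Delta}\xi_s$. Finally, put
\[
\omega_k=S_k^2-S_{k-1}^2=(1-t_k^2)S_k^2,\qquad Q_k=\sum_{l=0}^k\omega_lF_l.
\]

\begin{lemma}\label{l.err}
For both signs, $\displaystyle S_k^2F(Y_k^\pm)\le\sum_{l=0}^k\omega_l\chi_l^\pm F_l\le e^\Delta Q_k$.
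\end{lemma}

\begin{proof}
Put $E=Y_\perp C^{-1}$. Then $Y$ and $Y'$ span the same spaces as $X+E$ and $X+tE$. Let $v_i$ be orthonormal eigenvectors of $E^\top E$ with eigenvalues $\nu_i$. By (\ref{e.perp}),
\begin{align*}
F(X+tE)-F_k&=\tr\Theta-\tr\big[(I+t^2E^\top E)^{-1}(\Theta+t^2E^\top BE)\big]
=\sum_i\frac{t^2d_i}{1+t^2\nu_i},
\end{align*}
where $d_i=\nu_i(v_i,\Theta v_i)-(Ev_i,BEv_i)\ge0$. The same formula holds with $1$ in place of $t$. Comparing the two gives $F(Y')-F_k\le t^2\beta\,(F(Y)-F_k)$ with
\[
1\le\beta=\prod_i\frac{1+\nu_i}{1+t^2\nu_i}=\frac{\det M_0}{\det M_0'}\le\frac{\chi(Y)}{\chi(Y')}.
\]
Consequently
\[
\chi(Y')F(Y')\le t^2\chi(Y)F(Y)+(1-t^2)\chi(Y')F_k.
\]
Multiply by $S_k^2$, sum over the steps, and use (\ref{e.chi}).
\end{proof}

\section{The two residual estimates}\label{s.res}

\subsection{The plus sign: an upper bound for the error}

\begin{lemma}\label{l.plus}
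It holds that
\begin{equation}\label{e.plus}
\gamma_2Q_k\le\frac{\gamma_2}{\gamma_1}\sum_{l=0}^k\frac1{g(Y_l^+)}
\le\min\Big\{\frac{k+1}{\xi_0},\ \frac1{\xi_s}\sum_{l=0}^k\chi_l^+\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows from the monotonicity of $g$ and from (\ref{e.chi}). For the first one, take the plus sign and define
\[
\Lambda=M_2-2\tau M_1+\tau^2M_0+\gamma_1^{-1}Z^\top TZ,\qquad
\Psi=\tr(N^{-1}\Lambda)-\tr G.
\]
Then $\Lambda=Y^\top J^2Y+Z^\top(\gamma_1^{-1}T-I)Z\succeq Y^\top J^2Y$.

We first show that $\Psi\ge0$. With $V=U^\top Y$ we have $0\prec N\preceq V^\top GV$ and $\Lambda\succeq V^\top G^2V$. Hence $V$ is invertible and
\[
\tr(N^{-1}\Lambda)\ge\tr\big((V^\top GV)^{-1}V^\top G^2V\big)=\tr G.
\]

Next put $\hat\Lambda=C^\top H^2C$. Since $X^\top JY=HC$, we have $\Lambda\succeq Y^\top JXX^\top JY=\hat\Lambda$. Lemma~\ref{l.mom} gives
\[
N'=t^2N+(1-t^2)\hat N,\qquad
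\Lambda'=\hat\Lambda+t^2(\Lambda-\hat\Lambda)+\frac{(1-t)^2}{\gamma_1}\,C^\top R^\top TRC.
\]
To bound $\tr(N'^{-1}\Lambda')$ we use a different estimate of $N'^{-1}$ for each of the three positive semidefinite terms of $\Lambda'$:
\[
N'^{-1}\preceq t^2N^{-1}+(1-t^2)\hat N^{-1},\qquad
N'^{-1}\preceq N^{-1},\qquad
N'^{-1}\preceq\frac{(C^\top\Theta C)^{-1}}{g(Y')}.
\]
The first is the operator convexity of the inverse. The other two follow from (\ref{e.mono}) and $N'\succeq g(Y')M_1'$. As $\tr(\hat N^{-1}\hat\Lambda)=\tr H=\tr G-F_k$, the result is
\[
\Psi'\le t_k^2\Psi-(1-t_k^2)F_k+\frac{(1-t_k)^2r_k^2}{\gamma_1\,g(Y_k^+)}.
\]
Multiply by $S_k^2$ and use $t_kS_k=S_{k-1}$ and $(1-t_k)S_kr_k=1$. Summation over the steps yields
\[
S_k^2\Psi_k+Q_k\le\frac1{\gamma_1}\sum_{l=0}^k\frac1{g(Y_l^+)},
\]
and $\Psi_k\ge0$ completes the proof.
\end{proof}

\subsection{The minus sign: a lower bound for the error}

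Put
\[
a_l=\frac{1+t_l}{1-t_l}=(S_l+S_{l-1})\,r_l\ge1.
\]

\begin{lemma}\label{l.minus}
It holds that
\begin{equation}\label{e.minus}
\sum_{l=0}^k\frac{a_l^2}{\chi_l^-}\le\gamma_2\sum_{l=0}^k\omega_l\chi_l^-F_l.
\end{equation}
\end{lemma}

\begin{proof}
Take the minus sign, and let $Y,Z,M_p$ now have the index $k$. By (\ref{e.mom}), the matrix $\left(\begin{smallmatrix}M_0&M_1\\M_1&M_2\end{smallmatrix}\right)$ is a nonnegative combination of the matrices $[C_l,\Theta_lC_l]^\top[C_l,\Theta_lC_l]$. Therefore $M_2\succeq M_1M_0^{-1}M_1$. Ky Fan's principle, applied to the column space of $B^{1/2}Y$, gives $\tr(M_1^{-1}Y^\top B^2Y)\le\mu_1+\dots+\mu_s$. Hence
\begin{equation}\label{e.zf}
\tr(M_1^{-1}Z^\top TZ)\le\gamma_2\tr\big(M_1^{-1}(Y^\top B^2Y-M_2)\big)\le\gamma_2F(Y).
\end{equation}
On the other hand, (\ref{e.zz}) with $t=-t_l$ gives
\begin{equation}\label{e.zsum}
S_k^2Z^\top TZ=\sum_{l=0}^k(S_l+S_{l-1})^2\,C_l^\top R_l^\top TR_lC_l.
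\end{equation}
We claim that $M_1\preceq\chi_l^-\,C_l^\top\Theta_lC_l$ for $l\le k$. By (\ref{e.mono}), $M_1\preceq Y_l^\top BY_l$, and all eigenvalues of the pair $(Y_l^\top BY_l,\ C_l^\top\Theta_lC_l)$ are at least one. So the largest one is at most their product, which is
\[
\frac{\det Y_l^\top BY_l}{\det C_l^\top\Theta_lC_l}
=\frac{\det Y_l^\top JY_l}{\det C_l^\top(\Theta_l-\tau I)C_l}\,
\prod_{j=1}^s\frac{1-\tau/\theta_j^{(l)}}{1-\tau/\theta_j(Y_l)}.
\]
The first factor on the right is at most one by (\ref{e.mono}). The product is at most $\chi_l^-$, since $\theta_j^{(l)}\le\mu_j$ and $\theta_j(Y_l)\le\mu_j$. This proves the claim.

It follows that $\tr(M_1^{-1}C_l^\top R_l^\top TR_lC_l)\ge r_l^2/\chi_l^-$. Insert this into (\ref{e.zsum}), and apply (\ref{e.zf}) and Lemma~\ref{l.err}.
\end{proof}

\section{The convergence factor of the block}\label{s.main}

One scalar inequality is still needed.

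\begin{lemma}\label{l.scalar}
Let $\alpha\in\{0,1\}$, $0<\xi<1$, $b\ge0$, $t_0=0$ and $t_1,\dots,t_k\in(0,1)$. If
\[
\sum_{l=0}^k\Big(\frac{1+\alpha t_l}{1-t_l}\Big)^2\le\frac{k+1}\xi+b,
\qquad\text{then}\qquad
t_1\cdots t_k\le e^{1+b\xi/(1-\xi)}\Big(\frac{1-\sqrt\xi}{1+\alpha\sqrt\xi}\Big)^k.
\]
\end{lemma}

\begin{proof}
Let $x_l$ be the $l$th summand, so that $x_0=1$. For $l\ge1$ we have $\log t_l=\phi(x_l)$, where
\[
\phi(x)=\log\frac{\sqrt x-1}{\sqrt x+\alpha},\qquad
0<\phi'(x)=\frac{1+\alpha}{2\sqrt x(\sqrt x-1)(\sqrt x+\alpha)}\le\frac1{x-1}\qquad(x>1).
\]
Since $\phi'$ decreases, $\phi$ lies below its tangent at $1/\xi$. Therefore
\[
\sum_{l=1}^k\phi(x_l)\le k\phi(1/\xi)+\phi'(1/\xi)\,(1/\xi-1+b)\le k\phi(1/\xi)+1+\frac{b\xi}{1-\xi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
As $F_l$ is nonincreasing, $S_k^2F_k\le Q_k$. Further $1/S_k=r_0t_1\cdots t_k$, and $r_0^2\le\gamma_2F_0$ by Lemma~\ref{l.desc}. So (\ref{e.plus}) gives
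\begin{equation}\label{e.basic}
F_k\le\frac{Q_k}{S_k^2}\le\frac{k+1}{\xi_0}\,(t_1\cdots t_k)^2F_0.
\end{equation}
Lemma~\ref{l.desc} and summation by parts yield
\[
\sum_{l=0}^k\frac1{(1-t_l)^2}=\sum_{l=0}^kS_l^2r_l^2
\le\gamma_2\sum_{l=0}^kS_l^2(F_l-F_{l+1})\le\gamma_2Q_k\le\frac{k+1}{\xi_0}.
\]
By Lemma~\ref{l.scalar} with $\alpha=0$ and $b=0$, we get $t_1\cdots t_k\le e\,(1-\sqrt{\xi_0})^k$. The blocks with the minus sign have not been used for this bound.

With these blocks, (\ref{e.minus}), (\ref{e.chi}) and (\ref{e.plus}) give
\begin{equation}\label{e.asum}
\sum_{l=0}^ka_l^2\le e^{2\Delta}\gamma_2Q_k\le\frac{e^{2\Delta}(k+1)}{\xi_0}.
\end{equation}
Lemma~\ref{l.scalar} with $\alpha=1$ shows that $t_1\cdots t_k\le e\,q(e^{-2\Delta}\xi_0)^k$. Since $e^2<8$, we have proved (\ref{e.main1}), even with $Q_k/S_k^2$ on the left side.

It remains to prove (\ref{e.main2}). Lemma~\ref{l.err} now bounds $F(Y_l^\pm)$. Together with (\ref{e.chi}) and $\chi-1\le\chi\log\chi$ this gives
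\[
\chi_l^\pm-1\le\epsilon_l:=\Delta e^{2\Delta}\,\frac{8(l+1)}{\xi_0}\,q_0^{2l}.
\]
By (\ref{e.asum}) and (\ref{e.plus}), both $a_l^2$ and $\gamma_2\omega_lF_l$ are at most $e^{2\Delta}(l+1)/\xi_0$. Thus replacing $\chi_l^-$ by $1$ in (\ref{e.minus}) changes the $l$th term on either side by at most $e^{2\Delta}(l+1)\epsilon_l/\xi_0$. Using the last bound in (\ref{e.plus}) we obtain
\[
\sum_{l=0}^ka_l^2\le\frac{k+1}{\xi_s}+b,\qquad
b=\sum_{l=0}^\infty\Big(\frac1{\xi_s}+\frac{2e^{2\Delta}(l+1)}{\xi_0}\Big)\epsilon_l.
\]
Because $\xi_0\ge e^{-\Delta}\xi_s$ and $q_0\le1-\sqrt{\xi_0}$, the number $b$ is bounded in terms of $\xi_s$ and an upper bound for $\Delta$. Lemma~\ref{l.scalar} with $\alpha=1$ and (\ref{e.basic}) give (\ref{e.main2}).
\end{proof}

\section{The convergence factors of the individual Ritz values}\label{s.ind}

Theorem~\ref{t.main} applies to the refined iteration. Hence the nonlinear effects are exponentially small during the steps $K\le l<2K$, while the groups are separated by distances of order at least $1/K$. This allows a linearized analysis of each group.

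In this section the constants in $O(\cdot)$ depend only on the quantities listed in Theorem~\ref{t.ind}, and $K$ is a power of two which exceeds such a constant. We write $\eps=e^{-cK}$. The constant $c>0$ is of the same kind and may decrease from line to line, so that powers of $K$ are absorbed. Put $p_j=q(\hat\xi_j)+\eta/2$. For a group $\I$ formed at step $K$ let
\[
f_l=\sum_{j\in\I}\big(\mu_j-\theta_j^{(l)}\big).
\]

\begin{lemma}\label{l.group}
For $j\in\I$ and $K\le k\le2K$ it holds that $f_k\le O(K)\,p_j^{2(k-K)}f_K$.
\end{lemma}

\begin{proof}
As $f_{2K}\le f_{2K-1}$ and $p_j\ge\eta/2$, we may assume $k<2K$. In this proof $X_l$, $\Theta_l$, $R_l$, $r_l$, $S_l$, $t_l$, $C_l$, $Y_l$ and $Z_l=T^{-1}D_l$ are the quantities of the group. The numbers $a_l$ and $\omega_l$ are formed from them, and sums run over $K\le l\le k$. Let $U_\I$ contain the eigenvectors with indices in $\I$, and put
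\[
\Pi=U_\I U_\I^\top,\qquad \Omega=U_\I^\top BU_\I,\qquad \LL E=E\Omega-BE.
\]
The operator $\LL$ is self-adjoint for the trace inner product $\langle\cdot,\cdot\rangle$.

\emph{Step 1: Localization.}
By the polar decomposition, every subspace of dimension $|\I|$ has an orthonormal basis $\hat X=U_\I(I-E^\top E)^{1/2}+E$ with $\Pi E=0$. For this basis
\begin{equation}\label{e.polar}
\tr\Omega-\tr\hat X^\top B\hat X=\langle E,\LL E\rangle.
\end{equation}
Theorem~\ref{t.main} gives $F_l=O(\eps)$. Formula (\ref{e.polar}) for the full index set $\{1,\dots,s\}$ shows that the full Ritz space makes an angle $O(\eps)$ with $\spn U$. Since $R_l$ is orthogonal to that Ritz space, and by Lemma~\ref{l.desc},
\begin{equation}\label{e.ur}
\|U^\top R_l\|=O(\eps r_l),\qquad r_l=O(\eps).
\end{equation}
The $\mu_i$ with $i\in\I$ differ from each other by $O(1/K)$. They, and the entries of $\Theta_l$, have a distance of at least $c/K$ from all other eigenvalues of $B$. So the equation $(I-\Pi)R_l=B(I-\Pi)X_l-(I-\Pi)X_l\Theta_l$ implies
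\[
\|(I-\Pi)X_l\|=O(Kr_l).
\]
If some $r_l$ vanishes, then $f_l=0$ from that step on. We may therefore assume $r_l>0$ for $K\le l\le k$.

\emph{Step 2: Linearization.}
Fix a sign. We have $Y_l=(P_l\pm t_l(I-P_l))Y_{l-1}$ with $P_l=X_lX_l^\top$. This map does not increase norms, and it moves $X_K$ by $O(\eps)$. Thus $Y_l=X_K+O(\eps)$. After multiplying all $Y_l$, $Z_l$ and $C_l$ from the right by one orthogonal matrix, we may assume $X_lC_l=U_\I+O(\eps)$. Then $C_l^\top C_l=I+O(\eps)$ and $C_l^{-1}\Theta_lC_l=\Omega+O(\eps)$.

Put $\bar E_l=(I-\Pi)X_lC_l$ and $E_l=(I-\Pi)Y_l$. We obtain
\begin{equation}\label{e.lin}
\|\bar E_l\|=O(Kr_l),\qquad
R_lC_l=-\LL\bar E_l+O(\eps r_l),\qquad
\langle\bar E_l,\LL\bar E_l\rangle=f_l+O(\eps r_l^2).
\end{equation}
The last relation follows from (\ref{e.polar}), since $X_lC_l=\hat X(I+O(\eps))$ for the basis $\hat X$ of $\spn X_l$.

The matrix $Y_\perp=Y_{l-1}-X_lC_l$ is orthogonal to $X_l$, so $\|\Pi Y_\perp\|=O(\eps\|Y_\perp\|)$ and $\|Y_\perp\|=O(\|E_{l-1}-\bar E_l\|)$. It is also orthogonal to $R_l$. With (\ref{e.lin}) this gives
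\begin{equation}\label{e.gal}
\langle E_{l-1}-\bar E_l,\LL\bar E_l\rangle=O\big(\eps r_l\|E_{l-1}-\bar E_l\|\big).
\end{equation}

\emph{Step 3: Summation.}
Put $\zeta_l=(\pm1)^lS_l$, $h_l=\zeta_l-\zeta_{l-1}$ and $\Sigma=\sum a_l^2$. Then
\[
\zeta_kE_k=\sum h_l\bar E_l,\qquad \zeta_kZ_k=\sum h_lR_lC_l.
\]
Here $|h_l|r_l$ equals $1$ for the plus sign and $a_l$ for the minus sign. Moreover $S_lr_l\le a_l$, $\omega_lr_l^2=a_l$ and $\sum a_l\le(K\Sigma)^{1/2}$. In particular $S_l\|E_l\|=O(K^{3/2}\Sigma^{1/2})$ for $l\le k$.

With $t=\pm t_l$, the recurrence $E_l=tE_{l-1}+(1-t)\bar E_l$ gives
\[
\langle E_l,\LL E_l\rangle=t^2\langle E_{l-1},\LL E_{l-1}\rangle+(1-t^2)\langle\bar E_l,\LL\bar E_l\rangle
+2t(1-t)\langle E_{l-1}-\bar E_l,\LL\bar E_l\rangle.
\]
Multiply by $S_l^2$ and sum. By (\ref{e.lin}) and (\ref{e.gal}), for both signs,
\begin{equation}\label{e.energy}
S_k^2\langle E_k,\LL E_k\rangle=Q+O(\eps\Sigma),\qquad Q=\sum\omega_lf_l.
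\end{equation}
From (\ref{e.ur}) and (\ref{e.lin}) we also get
\begin{equation}\label{e.zlin}
S_k\|U^\top Z_k\|=O(\eps\Sigma^{1/2}),\qquad
S_k\|\LL E_k+(I-UU^\top)Z_k\|=O(\eps\Sigma^{1/2}).
\end{equation}
Identity (\ref{e.zz}) holds for the group as well, and it yields
\begin{equation}\label{e.zgroup}
S_k^2\tr Z_k^\top TZ_k=\big(\mu_j+O(1/K)\big)\sum h_l^2r_l^2.
\end{equation}

\emph{Step 4: Comparison of the two signs.}
On the matrices $E$ with $\Pi E=0$, the operator $\LL$ has an inverse of norm $O(K)$. On the invariant subspace given by $U^\top E=0$, its eigenvalues lie between $\mu_j-\tau-O(1/K)$ and $\mu_j-\mu_n+O(1/K)$. Write $\langle E_k,\LL E_k\rangle=\langle\LL E_k,\LL^{-1}\LL E_k\rangle$ and insert (\ref{e.energy})--(\ref{e.zgroup}). The minus sign gives the left inequality, and the plus sign the right inequality, in
\[
\big(1-O(1/K)\big)\frac{\mu_j\,\Sigma}{\gamma_2(\mu_j-\mu_n)}\le Q\le
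\big(1+O(1/K)\big)\frac{\mu_j\,(k-K+1)}{\gamma_1(\mu_j-\tau)}+O(\eps\Sigma).
\]
Since $\hat\xi_j=\gamma_1(\mu_j-\tau)/(\gamma_2(\mu_j-\mu_n))$, it follows that $\Sigma\le(k-K+1)/\xi$ with some $\xi=\hat\xi_j-O(1/K)<1$, and that $Q=O(K)$. For large $K$ we have $q(\xi)\le p_j$. So Lemma~\ref{l.scalar} gives
\[
f_k\le Q/S_k^2\le O(K)\,p_j^{2(k-K)}r_K^2.
\]
For $k=K$ we have $Q=f_K/r_K^2$ and $\Sigma=1$, and the left inequality above shows $r_K^2=O(f_K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ind}]
Put $m_k=\max_j(\mu_j-\theta_j^{(k)})/p_j^{2k}$. For $i$ and $j$ in the same group, $\hat\xi_i-\hat\xi_j=O(1/K)$. The function $q$ is Lipschitz continuous on $[\xi_s,1]$, and $p_j\ge\eta/2$. Hence $p_i^{2K}=O(p_j^{2K})$, and so $f_K=O(m_Kp_j^{2K})$.

Lemma~\ref{l.group} now gives $m_k\le O(K)\,m_K$ for $K\le k\le2K$. For bounded $k$ we have $m_k=O(1)$. Induction over the powers of two yields $m_k\le\exp O(\log^2(k+2))$. This factor is absorbed when $p_j$ is replaced by $p_j+\eta/2$. Finally, $\rho_j^{(k)}-\lambda_j\le\lambda_{s+1}^2(\mu_j-\theta_j^{(k)})$.
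\end{proof}

\section{Sharpness: a tridiagonal example}\label{s.low}

\begin{proof}[Proof of Theorem~\ref{t.low}]
We return to the pair $(A,B)$ and take $T=I$. Put $\mu_j=1/\lambda_j$, $\tau=\mu_{s+1}$ and $\mu_*=1/\lambda_{\max}$. Let $P_\pm$ be the tridiagonal $d\times d$ matrices with diagonal entries $1/2$ and off-diagonal entries $\pm1/4$. They are positive definite, and $P_++P_-=I$. Define
\[
A_0=\gamma_1P_++\gamma_2P_-,\qquad B_0=\gamma_1\tau P_++\gamma_2\mu_*P_-.
\]
Then $\gamma_1I\preceq A_0\preceq\gamma_2I$ and $\mu_*A_0\preceq B_0\preceq\tau A_0$.

Fix $j\le s$ and let $q_j=q(\hat\xi_j)\in(0,1)$. We have
\[
\mu_jA_0-B_0=aP_++bP_-,\qquad a=\gamma_1(\mu_j-\tau),\quad b=\gamma_2(\mu_j-\mu_*).
\]
Since $a/b=\hat\xi_j$, it holds that $q_j+1/q_j=2(a+b)/(b-a)$. Consequently the vector $v\in\RR^d$ with the entries $v_i=q_j^i-q_j^{2d+2-i}$ satisfies
\[
(\mu_jA_0-B_0)v=\beta_jv_1e_1,\qquad \beta_j=\frac{(b-a)(1-q_j^{2d+2})}{4v_1}>0.
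\]
So $v$ is an eigenvector of $B_jv=\mu A_0v$ with $B_j=B_0+\beta_je_1e_1^\top$, for the eigenvalue $\mu_j$. By interlacing, all other eigenvalues lie in $[\mu_*,\tau]$. Therefore, for $x\ne0$,
\[
\mu_j-\frac{(x,B_jx)}{(x,A_0x)}\ \asymp\ \sin^2\angle(x,v).
\]
Here $\asymp$ means equality up to positive factors that depend only on the given numbers. The angle may be taken to be Euclidean, as the $A_0$-norm is equivalent to the Euclidean norm. Also $(1-q_j^2)q_j^i\le v_i\le q_j^i$. Hence, if $x$ is supported on the first $m<d$ coordinates, the error above is at least a constant times $q_j^{2m}$. For the truncation of $v$ to these coordinates it is at most a constant times $q_j^{2m}$.

Let $(A,B)$ be the direct sum of the pairs $(A_0,B_j)$, $j=1,\dots,s$, and of the scalar pairs $(\gamma_1,\gamma_1\tau)$ and $(\gamma_1,\gamma_1\mu_*)$. It has the prescribed eigenvalues, and (\ref{e.prec}) holds. Let $\V_0$ be spanned by the $s$ truncated eigenvectors. We can fix $m$, independently of $d>m$, such that $\rho_s^{(0)}<\lambda_{s+1}$ and $\Delta\le\delta$.

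Now choose $d>m+k$. All blocks are tridiagonal, so $\K_k$ lies in the space of vectors supported on the first $m+k$ coordinates of the $s$ large blocks. In this space the $i$th block has at most one reciprocal Ritz value above $\tau$, and that value is at most $\mu_i-cq_i^{2k}$. The constant $c>0$ does not depend on $k$ or $d$, and we may assume $c\le\mu_s-\tau$. For $i\ge j$ we have $\mu_i\le\mu_j$ and $q_i\ge q_j$. Thus the $j$th largest reciprocal Ritz value is at most $\mu_j-cq_j^{2k}$. By interlacing the same is true for every $s$-dimensional subspace of $\K_k$. The assertion follows from $\rho_j-\lambda_j\ge\lambda_1^2(\mu_j-1/\rho_j)$.
\end{proof}

\section*{Conclusions}

The worst-case convergence factors of preconditioned block eigensolvers in the generalized Krylov subspace are the conjugate gradient factors. They are reached with storage proportional to the block size and without spectral information. Up to subexponential terms, the eigenvalue errors decrease like $\sigma^{2k}$ with
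\begin{align*}
\sigma&=(1-\hat\xi_1)/(1+\hat\xi_1)&&\text{for PSD and $s=1$ (see \cite{Ney12}),}\\
\sigma&=1-\sqrt{\xi_0}&&\text{for five blocks,}\\
\sigma&=(1-\sqrt{\xi_s})/(1+\sqrt{\xi_s})&&\text{for eight blocks,}\\
\sigma&=(1-\hat\xi_j^{1/2})/(1+\hat\xi_j^{1/2})&&\text{for twelve blocks and the $j$th Ritz value.}
\end{align*}
The last factor is optimal, and the third is optimal among the factors that do not involve $\lambda_n$.

The upper bounds allow arbitrary enlargements of the trial space. They therefore hold if the previous Ritz vectors are kept as in LOBPCG. They also hold for the unrestarted block Davidson method with preconditioner $T$, whose search space contains all blocks used here.

Nothing is claimed for the three-block LOBPCG iteration itself, or for the initial phase in which $\rho_s\ge\lambda_{s+1}$. The analysis assumes exact arithmetic. A stable implementation, and the smallest number of blocks that gives the optimal factors, remain to be studied.

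\end{document}
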